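\documentclass[12pt,leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\CH}{{\rm CH}}
\newcommand{\id}{{\rm id}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sym}[1]{{\rm Sym}^{#1}}

\begin{document}

\title[Motives of hypersurfaces of small degree]{Motives of hypersurfaces of small degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chatzistamatiou's theorem that, up to a twist, the primitive motive of a hypersurface of small degree is a direct summand of the motive of a (resolved) linear section of its Fano scheme of $\kappa$-planes. The proof works over any field and uses only top Chern classes and a dimension count. It does not need the original hypothesis on osculating planes.
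\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field, let $X\subset\PP^n_k$ be a smooth hypersurface of degree $d$, and let $F_\kappa(X)$ be the Fano scheme of $\kappa$-planes in $X$, where $\kappa\geq1$. This note is about recovering the rational Chow motive of $X$ from $F_\kappa(X)$.

When $d$ is small, linear spaces force the rational Chow groups of $X$ to be trivial in low dimensions. This goes back to Roitman \cite{R} for zero-cycles and was extended in \cite{ELV}, \cite{O} and \cite{HI}. Chatzistamatiou \cite[Theorem~2.5]{C} proved the following statement about the whole motive, under an additional hypothesis, called (B), which asks for an osculating $\kappa$-plane through every point of every hypersurface of degree $d$ in $\PP^n$. A decomposition of the same kind for certain general complex hypersurfaces is due to Lewis and Sert\"oz \cite{LS}.

\begin{thm*}[see Theorem \ref{main}]
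Suppose that $F_\kappa(X)$ has the expected dimension, and let $H\subset F_\kappa(X)$ be a complete intersection of Pl\"ucker hyperplanes with $\dim H=n-2\kappa-1$. Let $\tilde H\to H$ be surjective and generically finite, with $\tilde H$ smooth and projective. Then, for some projector $P$,
$$
(X,\id_X)\cong(\tilde H,P)\otimes\Q(-\kappa)\oplus\bigoplus_{i=0}^{n-1}\Q(-i)
$$
as Chow motives with rational coefficients.
\end{thm*}

We do not assume (B). For $d\geq3$ and in characteristic zero, the fact that (B) is redundant can also be deduced from \cite[Proposition~1.4]{HI}.

Here is the plan. As in \cite{C}, let $Z$ be the cycle of pairs of points of $X$ lying on a common plane of the family $H$. The theorem follows formally once we know that $Z+m\Delta_X$ comes from $\PP^n\times\PP^n$ for some integer $m\neq0$. In \cite{C} this relation is proved on the singular variety of all hypersurfaces with two marked points. There $m$ is expressed by Segre classes as an alternating sum, and a second computation identifies the sum with a count of osculating planes.

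We work with the given $X$ only. Away from the diagonal, $Z$ is the direct image of a top Chern class that does not depend on the equation of $X$, and this gives the relation. To find $m$, we put one of the two points at the origin and the other on the hyperplane at infinity. The bundle then splits according to degree, and the Whitney formula gives
$$
m=(-1)^{\kappa-1}\int_{{\rm Gr}(\kappa,k^n)}c_1(S^\vee)^s\prod_{i=2}^d c_{\rm top}(\Sym{i}S^\vee),
$$
where $S$ is the tautological bundle and $s$ is the codimension of $H$ in $F_\kappa(X)$. The integral is the degree of a nonempty projective scheme, so $m\neq0$.

This evaluation of $m$ is the main simplification. The cycle $Z$, the form of the relation and the passage from the relation to motives are taken from \cite{C}. Writing a cycle of collinear points as a top Chern class off a diagonal, and then applying the localization sequence, is the method of Voisin \cite{V} and Fu \cite{Fu} for small diagonals. The nonemptiness we need is a case of a classical theorem, see Debarre and Manivel \cite[Th\'eor\`eme~2.1]{DM}. We prove it by a direct incidence count, which ends with the same numerical inequality as their proof.

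\section{Cycles on the square of a hypersurface}

\subsection{}
We write $e(\,\cdot\,)$ for the top Chern class of a vector bundle and $h$ for the hyperplane class of $\PP^n$ or of $X$. Besides the Whitney and projection formulas, we use three standard facts about a smooth variety $U$.
\begin{itemize}
\item[(i)] Every component of the zero scheme of a section of a bundle $M$ of rank $r$ on $U$ has codimension at most $r$. If all have codimension $r$, the fundamental cycle of the zero scheme has class $e(M)$ \cite[\S14.1]{F}.
\item[(ii)] Pushforward along a smooth proper map $I\to U$ commutes with restriction to a smooth closed subvariety of $U$ \cite[Theorem~6.2]{F}.
\item[(iii)] For $Y\subset U$ closed, $\CH_j(Y)\to\CH_j(U)\to\CH_j(U-Y)\to0$ is exact \cite[Proposition~1.8]{F}.
\end{itemize}

\subsection{}\label{setting}
Let $d\geq2$ and $\kappa\geq1$. Let $G$ be the Grassmannian of $\kappa$-planes in $\PP^n$, let $V$ be its tautological subbundle, and put $\sigma=c_1(V^\vee)$. An equation $f$ of the smooth hypersurface $X$ gives a section of $\Sym{d}V^\vee$ with zero scheme $F_\kappa(X)$. The expected dimension of $F_\kappa(X)$ is thus $(\kappa+1)(n-\kappa)-\binom{d+\kappa}{\kappa}$. Subtracting $n-2\kappa-1$ from it leaves
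$$
s=\kappa(n-\kappa)-\binom{d+\kappa}{\kappa}+\kappa+1 .
$$
We assume that $H\subset F_\kappa(X)$ is a subscheme of dimension $n-2\kappa-1$ cut out by $s$ Pl\"ucker hyperplanes. The empty scheme is allowed, with dimension $-1$. In particular
\begin{equation}\label{num}
s\geq0\qquad\text{and}\qquad n\geq2\kappa .
\end{equation}
By (i), $H$ has pure dimension. Let $\Xi\subset H\times X$ be the family of planes over $H$. Then $\Xi\times_H\Xi$ has pure dimension $n-1$, and we define
$$
Z\in\CH_{n-1}(X\times X)
$$
as the pushforward of its fundamental cycle.

\subsection{}
Put $U=\PP^n\times\PP^n-\Delta_{\PP^n}$ and consider
$$
p:I=\{(x,y,E)\in U\times G;\ x,y\in E\}\longrightarrow U .
$$
This is a Grassmann bundle with fibers of dimension $(\kappa-1)(n-\kappa)$. Two distinct points impose independent conditions on forms of degree $d$. Hence the forms on $E$ that vanish at $x$ and $y$ make up a subbundle $K\subset\Sym{d}V^\vee$ of corank $2$ on $I$. We have
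$$
{\rm rk}(K)+s=(n-1)+(\kappa-1)(n-\kappa),
$$
so $p_*(e(K)\sigma^s)$ has codimension $n-1$. By (iii) there are integers $a_i$ with
\begin{equation}\label{defa}
p_*\big(e(K)\,\sigma^s\big)=\sum_{i=0}^{n-1}a_i\,h^i\times h^{n-1-i}\qquad\text{in }\CH^{n-1}(U).
\end{equation}

\begin{lemma}\label{diag}
With $m=da_0$ we have, in $\CH_{n-1}(X\times X)$,
$$
Z+m\Delta_X=\sum_{i=0}^{n-1}a_i\,h^i\times h^{n-1-i}.
$$
\end{lemma}

\begin{proof}
On the smooth variety $p^{-1}(X\times X-\Delta_X)$ the form $f$ is a section of $K$. Together with the $s$ hyperplanes it gives a section of $K\oplus(\det V^\vee)^{\oplus s}$, whose zero scheme is the open part $\{x\neq y\}$ of $\Xi\times_H\Xi$. This has the expected dimension $n-1$, so its class is $e(K)\sigma^s$ by (i). By (ii), the classes $Z$ and $\sum a_i\,h^i\times h^{n-1-i}$ agree on $X\times X-\Delta_X$. Since $\Delta_X$ is integral of dimension $n-1$, (iii) gives the stated relation for some $m\in\Z$.

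Now push the relation forward by $\pr_1:X\times X\to X$. The cycle $Z$ goes to zero, because $\pr_1$ maps its support into the image of $\Xi$, which has dimension at most $n-1-\kappa$. On the right only the term $i=0$ survives. Thus $m[X]=da_0[X]$.
\end{proof}

\subsection{}
Let $G'$ be the Grassmannian of $\kappa$-dimensional vector subspaces of $k^n$, with tautological subbundle $S$. We identify $G'$ with the subvariety of $G$ of planes through $o=(1:0:\dots:0)$. On $G'$ we have $V=\OO\oplus S$ and $\sigma=c_1(S^\vee)$. Put
$$
W=\bigoplus_{i=2}^d\Sym{i}S^\vee .
$$
Its rank is $\binom{d+\kappa}{\kappa}-\kappa-1=\dim G'-s$.

\begin{lemma}\label{value}
We have $\displaystyle m=(-1)^{\kappa-1}\int_{G'}e(W)\,\sigma^s$.
\end{lemma}

\begin{proof}
Let $L=\{x_0=0\}\subset\PP^n$. Then $\{o\}\times L\subset U$, and $J=p^{-1}(\{o\}\times L)$ is the $\PP^{\kappa-1}$-bundle of lines in $S$ over $G'$. Restricting \eqref{defa} to $\{o\}\times L$ and using (ii), we get
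$$
a_0=\int_Je(K)\,\sigma^s .
$$
On $J$, let $K_i$ be the kernel of the surjection $\Sym{i}S^\vee\to\OO_J(i)$ given by evaluation at $y\in L$. A form $\sum_{i=0}^d x_0^{d-i}g_i$, with $g_i\in\Sym{i}S^\vee$, vanishes at $o$ and $y$ exactly when $g_0=0$ and $g_d(y)=0$. Therefore
$$
K|_J=S^\vee\oplus K_d\oplus\bigoplus_{i=2}^{d-1}\Sym{i}S^\vee .
$$
Let $t=c_1(\OO_J(1))$. The Whitney formula gives $e(\Sym{i}S^\vee)=i\,t\,e(K_i)$, so
$$
d\,e(S^\vee)\,e(K_d)=d\,t\,e(K_1)\,e(K_d)=e(K_1)\,e(\Sym{d}S^\vee).
$$
It follows that $d\,e(K|_J)=e(K_1)\,e(W)$, and hence
$$
m=da_0=\int_Je(K_1)\,e(W)\,\sigma^s .
$$
On a fiber of $J\to G'$ the bundle $K_1$ has rank $\kappa-1$ and total Chern class $(1+t)^{-1}$. So $e(K_1)$ pushes forward to $(-1)^{\kappa-1}[G']$, and the projection formula finishes the proof.
\end{proof}

\section{Fano schemes and the motive of a hypersurface}

It remains to see that $m\neq0$. This depends only on \eqref{num}.

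\begin{lemma}\label{positive}
We have $\displaystyle\int_{G'}e(W)\,\sigma^s>0$.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. By (i) and the ampleness of $\sigma$, it is enough to find a section of $W$ whose zero scheme is nonempty and has dimension at most $s$.

Fix $\Lambda_0\in G'$. Let $A$ be the vector space of polynomials on $k^n$ that have terms of degrees $2,\dots,d$ only and vanish on $\Lambda_0$. Each $g\in A$ gives a section of $W$ vanishing at $\Lambda_0$. Its zero set is the fiber over $g$ of
$$
T=\{(g,\Lambda)\in A\times G';\ g|_\Lambda=0\}.
$$
A general $g$ will therefore do, provided that $\dim T\leq\dim A+s$.

Let $\rho(j)=\sum_{i=2}^d\binom{j+i-1}{i}$ be the number of monomials of degrees $2,\dots,d$ in $j$ variables, so that $s=\kappa(n-\kappa)-\rho(\kappa)$. For $0\leq j\leq\kappa$, the subspaces $\Lambda$ with $\dim(\Lambda\cap\Lambda_0)=j$ form a stratum of $G'$ of dimension
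$$
j(\kappa-j)+(\kappa-j)(n-\kappa)=\kappa(n-\kappa)-j(n-2\kappa+j).
$$
For such a $\Lambda$, choose a basis of $k^n$ in which $\Lambda$ and $\Lambda_0$ are coordinate subspaces. Then $g|_\Lambda=0$ means that $\rho(\kappa)$ coefficients of $g$ vanish, and exactly $\rho(j)$ of these vanish on all of $A$. So the part of $T$ over the stratum has dimension
$$
\dim A+s+\rho(j)-j(n-2\kappa+j).
$$
As $\rho(0)=0$, we have only to check that
\begin{equation}\label{ineq}
\frac{\rho(j)}{j}-j\leq n-2\kappa\qquad\text{for }1\leq j\leq\kappa .
\end{equation}
For $d=2$ the left side is $(1-j)/2\leq0$, and $n\geq2\kappa$. For $d\geq3$ it is
$$
\frac{j^2+5}{6}+\sum_{i=4}^d\frac{(j+1)\cdots(j+i-1)}{i!},
$$
which increases with $j$; and for $j=\kappa$, \eqref{ineq} says that $s\geq0$.
\end{proof}

\begin{remark}
Thus $|m|$ is the Pl\"ucker degree of the scheme of $(\kappa-1)$-planes in a general complete intersection of type $(2,3,\dots,d)$ in $\PP^{n-1}$. For example, $m=d!$ if $\kappa=1$.
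\end{remark}

From now on, cycles and motives have rational coefficients. We compose correspondences as in \cite[\S16.1]{F} and write $\Q(-1)$ for the Lefschetz motive.

\begin{thm}\label{main}
Let $X\subset\PP^n$ be a smooth hypersurface of degree $d$ over a field, and let $\kappa\geq1$. Suppose that $\dim F_\kappa(X)=(\kappa+1)(n-\kappa)-\binom{d+\kappa}{\kappa}$, and let $H\subset F_\kappa(X)$ be a complete intersection of Pl\"ucker hyperplanes with $\dim H=n-2\kappa-1$. Let $\tilde H\to H$ be a surjective, generically finite morphism from a smooth projective scheme. Then there are a projector $P$ on $\tilde H$ and an isomorphism of Chow motives
$$
(X,\id_X)\cong(\tilde H,P)\otimes\Q(-\kappa)\oplus\bigoplus_{i=0}^{n-1}\Q(-i).
$$
\end{thm}

\begin{proof}
If $d=1$, then $X=\PP^{n-1}$ and we take $P=0$. Otherwise we are in the situation of \ref{setting}, and $m\neq0$ by Lemmas \ref{value} and \ref{positive}.

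We first factor $Z$ through $\tilde H$. Let $[H]=\sum_\nu\mu_\nu[H_\nu]$ be the fundamental cycle of $H$. For each $\nu$ choose a connected component $\tilde H_\nu$ of $\tilde H$ that maps onto $H_\nu$, say with degree $\delta_\nu$. Let $\Gamma_\nu\subset\tilde H_\nu\times X$ be the pullback of the family $\Xi$. The cycles
$$
\phi_1=\sum_\nu[\Gamma_\nu],\qquad\phi_2=\sum_\nu\frac{\mu_\nu}{\delta_\nu}\,[{}^t\Gamma_\nu]
$$
are morphisms $\phi_1:(\tilde H,\id)\otimes\Q(-\kappa)\to(X,\id_X)$ and $\phi_2$ in the opposite direction. In $X\times\tilde H_\nu\times X$, the subvarieties ${}^t\Gamma_\nu\times X$ and $X\times\Gamma_\nu$ meet in the scheme $\Gamma_\nu\times_{\tilde H_\nu}\Gamma_\nu$, which is smooth of the expected dimension $n-1$. It maps with degree $\delta_\nu$ onto the component of $\Xi\times_H\Xi$ over $H_\nu$, and that component has multiplicity $\mu_\nu$. As the $\tilde H_\nu$ are disjoint, we obtain
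$$
\phi_1\circ\phi_2=Z .
$$

The correspondences $P_i=\frac1d\,h^{n-1-i}\times h^i$, for $0\leq i\leq n-1$, are orthogonal projectors on $X$ with $(X,P_i)\cong\Q(-i)$. Let $\pi=\Delta_X-\sum_iP_i$ be the complementary projector. By Lemma \ref{diag}, $Z+m\Delta_X$ is a linear combination of the $P_i$, so $\pi\circ Z=-m\pi$. Hence
$$
\alpha=\pi\circ\phi_1\qquad\text{and}\qquad\beta=-\frac1m\,\phi_2\circ\pi
$$
satisfy $\alpha\circ\beta=\pi$. Then $P=\beta\circ\alpha$ is a projector, since $P\circ P=\beta\circ\pi\circ\alpha=P$, and $\alpha$ and $\beta$ are inverse isomorphisms between $(\tilde H,P)\otimes\Q(-\kappa)$ and $(X,\pi)$. Adding the summands $(X,P_i)$ gives the theorem.
\end{proof}

\end{document}
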